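\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\title[Harmonic maps onto conic surfaces]{Harmonic Maps onto Conic Surfaces\\ via a Bound on the Dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gell-Redman's theorem on harmonic maps onto closed surfaces with cone angles less than $2\pi$. In positive genus, the homotopy class of a homeomorphism contains an energy minimizer, unique up to conformal automorphisms. The minimizer is a homeomorphism, and a diffeomorphism away from the cone points. The same holds relative to any set of cone points of angle at most $\pi$, and on the sphere if this set has at least three elements.

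The proof uses no linear analysis at the cone points, and it needs only a lower bound for the curvature. Its main step is a bound for the dilatation of a harmonic diffeomorphism which is uniform when the cone points are rounded off.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps into singular spaces are best understood when the curvature of the target is bounded above, as in \cite{gs} and \cite{ks}. For surfaces this allows cone angles greater than $2\pi$. That case was treated by Kuwert \cite{k} and Mese \cite{mese}, and there a minimizer of degree one may collapse arcs onto a cone point. A cone angle less than $2\pi$ is an atom of positive curvature and falls outside this theory.

For smooth targets, harmonic diffeomorphisms were obtained by Schoen and Yau \cite{sy} and Sampson \cite{sa} under a sign condition on the curvature, and by Jost and Schoen \cite{js} in general. Coron and H\'elein \cite{ch} showed that they minimize energy. Gell-Redman \cite{gr} settled the case of cone angles less than $2\pi$, for polyhomogeneous metrics of bounded, non-positive curvature. This paper gives a simpler proof of his theorem. We first state it for a single cone point; the general statement is Theorem \ref{main}.

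\begin{thm}\label{thm1}
Let $\Sigma$ be a closed orientable surface of positive genus with a conformal structure $\cc$. Let $G$ be a metric on $\Sigma$ with one cone point $p$, of angle less than $2\pi$, and with curvature bounded below. Then the homotopy class of any homeomorphism $(\Sigma,\cc)\to(\Sigma,G)$ contains an energy minimizer $u$, unique up to conformal automorphisms of the domain. It is a homeomorphism, and it maps $\Sigma-u^{-1}(p)$ diffeomorphically onto $\Sigma-p$.
\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that the angle at $p$ is at most $\pi$. Then for any $q\in\Sigma$ and any homeomorphism $w_0$ with $w_0(q)=p$, the class of $w_0$ relative to $q$ (Definition \ref{relclass}) contains exactly one minimizer. It maps $\Sigma-q$ diffeomorphically onto $\Sigma-p$.
\end{thm}

These maps are used in the Teichm\"uller theory of cone metrics, for instance in Toulisse's construction of minimal diffeomorphisms \cite{to}. The only earlier proof known to us is that of \cite{gr}. It runs the method of continuity among singular metrics, and so has to control the maps to first order at the cone points. This takes the $b$-calculus, a computation of the cokernel of the linearized operator, a second non-degeneracy theorem for the residues of the Hopf differential, a blow-up argument, and a separate treatment of the angle $\pi$.

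We run the method of continuity among smooth metrics only, and reach the conic metric by one further limit. The same estimate gives both the closedness step and this limit. Let $u$ be a harmonic diffeomorphism with Beltrami coefficient $\mu$ and Hopf differential $\Phi$, and suppose that the target has curvature at least $-\Lambda$. Then $v=1-|\mu|^2$ satisfies
\begin{equation}\label{key}
\Delta v\le 4\Lambda\,|\Phi|\,v .
\end{equation}
The energy density may blow up as a cone point forms, but $\Phi$ is holomorphic and is therefore bounded by the total energy. So \eqref{key} bounds $\min v$ from below by a multiple of $\int v$, and a cohomological argument keeps $\int v$ away from zero. The maps are thus uniformly quasiconformal, and their limits are homeomorphisms. In particular each cone point has a single preimage. Minimality, uniqueness and the openness step all follow from one energy inequality, Proposition \ref{ineq}. The relative problem is the absolute problem on a branched cover, where angles at most $\pi$ become angles at most $2\pi$.

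Several ingredients are borrowed. The splitting of the pullback metric behind Proposition \ref{ineq} is due to Coron and H\'elein. Gell-Redman applied it to cones, and used branched covers to prove relative minimality; we use the cover for existence as well. Martin and Yao \cite{my} also derive a non-degeneracy statement from the conformal part of such a splitting. The use of inequalities $\Delta v\le Cv$ to bound Jacobians from below goes back to Heinz \cite{he}; see also \cite{ma}. The closest argument is that of Benoist and Hulin \cite{bh}. They use such an inequality for $-\log|\mu|^2$, together with a lower bound for $|\partial u|$, in a continuity method for pinched Hadamard surfaces. Their constant depends on a Lipschitz bound for the map, which is not available here. What we add is a bound that needs neither this nor an upper curvature bound, and the observation that such a bound suffices for the conic problem.

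We use no result of \cite{gr} or \cite{js}. The expansions at the cone points, the smooth dependence on the data and the variation formulas in \cite{gr} are separate results, which we do not reprove.

\section{Setup and an example}

\subsection{Conic metrics}
Let $\Sigma$ be a closed, connected, orientable surface and let $\pp=\{p_1,\dots,p_m\}\subset\Sigma$. A \emph{conic metric} $G$ with angle $2\pi\alpha_j>0$ at $p_j$ is a conformal metric $\rho|dz|^2$ for some complex structure on $\Sigma$, where $\rho$ is positive and $C^2$ away from $\pp$, and
\begin{equation}\label{cone}
\rho=e^{2\lambda_j}|z|^{2(\alpha_j-1)},\qquad \lambda_j\text{ bounded},
\end{equation}
in a chart centered at $p_j$. We give the target the smooth structure of these charts, and write $\kappa_G$ for the Gauss curvature on $\Sigma-\pp$. In isothermal coordinates the metrics of \cite{gr} are of this kind, and $\kappa_G$ is bounded by the standing assumption of \cite[\S2.4]{gr}.

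Let $g$ be a smooth metric in the conformal class $\cc$ of the domain. The energy of a continuous map $w$ is
\[
E(w,G)=\frac12\int_{w^{-1}(\Sigma-\pp)}|dw|^2_{g,G}\,dA_g
\]
if $w$ is of class $W^{1,2}_{loc}$ on the open set $w^{-1}(\Sigma-\pp)$, and is $+\infty$ otherwise. It does not depend on the choice of $g\in\cc$.

\subsection{Restatement of the theorems}

\begin{definition}\label{relclass}
Let $w_0$ be a homeomorphism of $\Sigma$, let $\qq\subset\pp$, and put $\qq'=w_0^{-1}(\qq)$. The class $[w_0;\qq']$ consists of the final maps $F_1$ of homotopies $F_t$, $0\le t\le1$, such that
\[
F_0=w_0,\qquad F_t|_{\qq'}=w_0|_{\qq'},\qquad F_t(\Sigma-\qq')\subset\Sigma-\qq\ \text{ for }t<1 .
\]
\end{definition}

For $\qq=\varnothing$ this is the free homotopy class. In general it is the class of $w_0$ as a map of punctured surfaces, enlarged by letting the final map send further points to $\qq$.

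\begin{thm}\label{main}
Let $G$ be a conic metric on $\Sigma$ with angles at most $2\pi$ and with $\kappa_G$ bounded below. Let $\cc$ be a conformal structure on $\Sigma$, let $w_0$ be a homeomorphism of $\Sigma$, and let $\qq$ be a possibly empty set of cone points of angle at most $\pi$. If $\Sigma=S^2$, assume $|\qq|\ge3$.

Then $[w_0;\qq']$ contains an energy minimizer $u:(\Sigma,\cc)\to(\Sigma,G)$. It is a homeomorphism isotopic to $w_0$ relative to $\qq'$, so each $u^{-1}(p_j)$ is a single point, and
\[
u:\Sigma-u^{-1}(\pp)\longrightarrow\Sigma-\pp
\]
is a harmonic $C^2$ diffeomorphism. If $\qq\neq\varnothing$, the minimizer is unique. If $\qq=\varnothing$, the minimizers are the maps $u\circ C$, where $C$ is a conformal automorphism of $(\Sigma,\cc)$ homotopic to the identity.
\end{thm}

By elliptic regularity, $u$ is smooth wherever $G$ is.

\subsection{Example: the marked points must be punctures}
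The relative problem is presented in \cite{gr} as a problem for punctured surfaces, and the proof of minimality there lifts the competitors to a branched cover. The displayed definition in \cite[\S2.5]{gr}, however, omits the last condition of Definition \ref{relclass}. Some such condition is necessary, as the following example shows. It is not used later.

Let the genus exceed one, let $u$ be the minimizer in a free class, and take $p\in\pp$ and $q\notin u^{-1}(\pp)$. Let $w_0$ be a homeomorphism homotopic to $u$ with $w_0(q)=p$. Choose a $G$-Lipschitz path $\gamma$ from $p$ to $u(q)$ homotopic to the track of $q$ under a homotopy from $w_0$ to $u$. In a coordinate centered at $q$, alter $u$ on $\{|z|\le2\delta\}$ so that it equals $u(q)$ on $\{|z|\le\delta\}$; this costs $O(\delta^2)$ in energy. Now redefine it to be $\gamma(2-\log|z|/\log\delta)$ for $\delta^2\le|z|\le\delta$, and $p$ for $|z|\le\delta^2$. The new map is homotopic to $w_0$ through maps taking $q$ to $p$, and its energy is $E(u,G)+O(1/|\log\delta|)$. A minimizer among such maps would therefore equal $u$. Since $u(q)\ne p$, there is none.

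\subsection{Standard facts}
Besides linear elliptic theory and the formulas of \S\ref{hopfsec}, we use the following.
\begin{itemize}
\item[(T1)] An orientation preserving homeomorphism of closed Riemann surfaces is isotopic, relative to any finite set, to a diffeomorphism which is holomorphic near that set.
\item[(T2)] An orientation preserving homeomorphism of $\Sigma$ fixing a finite set $\qq$ pointwise is isotopic to the identity relative to $\qq$ if it is uniformly close enough to the identity, or if $\Sigma=S^2$ and $|\qq|=3$.
\item[(Q)] On a closed Riemann surface of positive genus, a sequence of $K$-quasiconformal homeomorphisms homotopic to the identity has a subsequence converging uniformly to a homeomorphism.
\item[(H)] A harmonic map between smooth closed manifolds minimizes energy among homotopic smooth maps if the target has non-positive curvature.
\end{itemize}
For (T1) and (T2) see \cite{ep} and \cite[Chapters 1--2]{fm}. Fact (Q) is the compactness of normalized quasiconformal maps \cite[Chapter III]{ah}, applied to lifts to the disc or the plane. Fact (H) is the convexity of energy along geodesic homotopies; see \cite{ha}.

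\section{The harmonic map equation}

In what follows $S$ is a closed Riemann surface, and $g=\sigma|dz|^2$ is a conformal metric on it of constant curvature $\kappa_g\in\{1,0,-1\}$. Integrals, norms and the Laplacian $\Delta=4\sigma^{-1}\partial_z\partial_{\bar z}$ refer to $g$. The target is $S$ with a conic metric $G$, whose complex structure induces the same smooth structure and orientation.

\subsection{The Hopf differential}\label{hopfsec}
For a map $u$ into $G=\rho|du|^2$, put
\[
h=\frac{\rho(u)}{\sigma}|u_z|^2,\qquad \ell=\frac{\rho(u)}{\sigma}|u_{\bar z}|^2,\qquad \Phi=\phi\,dz^2=\rho(u)\,u_z\overline{u_{\bar z}}\,dz^2 .
\]
The energy density is $e=h+\ell$, the Jacobian is $J=h-\ell$, and $|\Phi|=|\phi|/\sigma=\sqrt{h\ell}$. We have
\begin{equation}\label{pullback}
u^*G=e\,g+2\Re\Phi,\qquad\text{with $g$-eigenvalues }\ e\pm2|\Phi|=(\sqrt h\pm\sqrt\ell)^2 .
\end{equation}
If $\tau$ is the tension field of $u$, then differentiating $\phi=G(u_*\partial_z,u_*\partial_z)$ gives
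\begin{equation}\label{hopf}
\partial_{\bar z}\phi=\tfrac12\sigma\,G(\tau,u_*\partial_z).
\end{equation}
Thus a $C^2$ diffeomorphism is harmonic if and only if $\Phi$ is holomorphic. A harmonic map into a smooth metric satisfies the Bochner formulas \cite{sy}
\begin{equation}\label{bochner}
\Delta\log h=-2\kappa_G(u)J+2\kappa_g,\qquad \Delta\log\ell=2\kappa_G(u)J+2\kappa_g,
\end{equation}
where $h>0$ and $\ell>0$ respectively.

\begin{definition}\label{solution}
A \emph{solution} for $G$ is a homeomorphism $u$ of $S$, homotopic to the identity, such that
\begin{enumerate}
\item $u:S-u^{-1}(\pp)\to S-\pp$ is a $C^2$ diffeomorphism of finite energy;
\item its Hopf differential extends holomorphically to $S$;
\item $u^*G\ge cg$ on $S-u^{-1}(\pp)$ for some $c>0$.
\end{enumerate}
\end{definition}

For smooth $G$ and $\pp=\varnothing$, the solutions are the harmonic diffeomorphisms homotopic to the identity.

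\subsection{Minimality and existence}
The theorem rests on two propositions. For a map $f:(S,g)\to(S,g)$ we write $|\dbar f|^2$ for its function $\ell$.

\begin{proposition}\label{ineq}
Let $u$ be a solution for $G$. There is $\varepsilon>0$ such that, for every continuous $w$ of finite energy homotopic to the identity, $f=u^{-1}\circ w$ is of class $W^{1,2}$ and
\begin{equation}\label{stability}
E(w,G)\ge E(u,G)+2\varepsilon\int_S|\dbar f|^2 .
\end{equation}
In particular $u$ minimizes energy, and if $E(w,G)=E(u,G)$ then $f$ is a conformal automorphism homotopic to the identity.
\end{proposition}

Let $\Gamma$ be a finite group of conformal automorphisms of $S$. In positive genus it preserves $g$. Let $\Zz$ be the group of homeomorphisms of $S$ which are homotopic to the identity and commute with $\Gamma$, with the topology of uniform convergence.

\begin{proposition}\label{exist}
Let $S$ have positive genus. Suppose that $G$ and $\pp$ are $\Gamma$-invariant, that the angles are at most $2\pi$, and that $\kappa_G$ is bounded below. Then every open subgroup $\Dd$ of $\Zz$ contains a solution for $G$.
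\end{proposition}

The subgroup $\Dd$ only records a relative isotopy class. Like any open subgroup, it is also closed. Proposition \ref{ineq} is proved in \S\ref{uniquesec}, and Proposition \ref{exist} in \S\S\ref{opensec}--\ref{roundsec}.

\subsection{Proof of Theorem \ref{main}}
Orient the domain so that $w_0$ preserves orientation. By (T1) we may take $w_0$ to be a diffeomorphism, holomorphic near $\qq'$, and use it to identify domain and target. Then $w_0=\id$, $\qq'=\qq$, and the two complex structures agree near $\qq$.

If $\qq=\varnothing$, the theorem follows from the two propositions with $S=\Sigma$ and $\Gamma$ trivial.

If $\Sigma=S^2$ and $|\qq|=3$, let $u$ be the biholomorphism between the two complex structures which fixes $\qq$ pointwise. Since $G$ has finite area and dominates a multiple of $g$, this is a solution, with $\Phi=0$. It is isotopic to the identity relative to $\qq$ by (T2). By Proposition \ref{ineq} it minimizes, and any other minimizer differs from it by a M\"obius map with three fixed points, hence equals it.

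In the remaining cases, choose a homomorphism from $\pi_1(\Sigma-\qq)$ onto a finite group $\Gamma$ which sends the loop around each puncture to an element of order two. If $|\qq|\ge2$, take $\Gamma=H_1(\Sigma-\qq;\mathbb Z/2)$. If $|\qq|=1$, the fundamental group is free on standard generators $a_i,b_i$. Send $a_1,b_1$ to the quaternions $\mathbf i,\mathbf j$ and the other generators to $1$, so that $\prod[a_i,b_i]\mapsto-1$.

The kernel defines a branched cover $\pi:S\to\Sigma$ with deck group $\Gamma$. It has local degree two on $B=\pi^{-1}(\qq)$ and is unbranched elsewhere. Since
\[
\chi(S)=|\Gamma|\bigl(\chi(\Sigma)-|\qq|/2\bigr)\le0,
\]
$S$ has positive genus. The two complex structures lift to $S$ and agree near $B$. Substituting $z=\zeta^2$ in \eqref{cone} shows that the angles at $\qq$ are doubled. Hence $\pi^*G$, with singular set $\pi^{-1}(\pp)$, satisfies the hypotheses of Proposition \ref{exist}.

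Let $\Dd$ consist of the elements of $\Zz$ which fix $B$ pointwise and cover a homeomorphism isotopic to the identity relative to $\qq$. Every element of $\Zz$ permutes $B$, the set of points with non-trivial stabilizer. So those near the identity fix $B$, and by (T2) $\Dd$ is an open subgroup. Let $\wt u\in\Dd$ be a solution for $\pi^*G$. It covers a homeomorphism $u$ isotopic to the identity relative to $\qq$, which is a harmonic $C^2$ diffeomorphism away from $u^{-1}(\pp)$.

Now let $w\in[\id;\qq]$, with homotopy $F$. The map $(t,x)\mapsto F_t(\pi(x))$ sends $U=[0,1)\times(S-B)$ into $\Sigma-\qq$, so it has a lift $\wt F:U\to S-B$ with $\wt F_0=\id$. Every point of $[0,1]\times S$ has arbitrarily small neighborhoods meeting $U$ in a non-empty connected set, and the components of the preimage under $\pi$ of a small disc are small. Hence $\wt F$ extends continuously to $[0,1]\times S$. For $x\in B$ the path $\wt F_t(x)$ stays in $B$, so it is constant. Thus $\wt w=\wt F_1$ covers $w$, fixes $B$, and is homotopic to the identity. By Proposition \ref{ineq},
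\[
|\Gamma|\,E(w,G)=E(\wt w,\pi^*G)\ge E(\wt u,\pi^*G)=|\Gamma|\,E(u,G).
\]
If equality holds, $\wt u^{-1}\circ\wt w$ is a conformal automorphism homotopic to the identity. It is therefore the identity or a translation of a torus. It fixes $B\ne\varnothing$, so it is the identity, and $w=u$. \qed

\section{Uniqueness via a splitting of the metric}\label{uniquesec}

\begin{proof}[Proof of Proposition \ref{ineq}]
Put $\pp'=u^{-1}(\pp)$ and $M=u^*G=eg+2\Re\Phi$. Away from $f^{-1}(\pp')$ the map $f$ is of class $W^{1,2}_{loc}$, and its energy there with respect to $M\ge cg$ is $E(w,G)$. Compose $f$ with uniformly Lipschitz self-maps of $S$ which collapse the $\delta$-discs about $\pp'$ to their centers and are the identity outside the $2\delta$-discs. The compositions are locally constant near $f^{-1}(\pp')$, are bounded in $W^{1,2}$, and tend uniformly to $f$ as $\delta\to0$. Hence $f\in W^{1,2}$, and so $df=0$ almost everywhere on $f^{-1}(\pp')$.

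Let $\varepsilon=c/2$. We claim that
\begin{equation}\label{split}
M=M_0+\lambda g,\qquad\lambda\ge\varepsilon,
\end{equation}
where $M_0$ is smooth on $S$ and the identity minimizes $E(\cdot,M_0)$ among homotopic smooth maps. On the sphere $\Phi=0$, and we take $M_0=0$. In positive genus we follow \cite{ch} and put
\[
e_0=\sqrt{\varepsilon^2+4|\Phi|^2},\qquad M_0=e_0g+2\Re\Phi,\qquad\lambda=e-e_0 .
\]
By \eqref{pullback} we have $e\ge2|\Phi|+2\varepsilon\ge e_0+\varepsilon$, so $\lambda\ge\varepsilon$. The tensor $M_0$ is a smooth metric, and $\id:(S,g)\to(S,M_0)$ has Hopf differential $\Phi$, so it is harmonic. Its Jacobian is $\varepsilon$ and its function $h$ is $(e_0+\varepsilon)/2$. As $\Delta\log\sigma=-2\kappa_g$, the first formula in \eqref{bochner} reads
\[
-2\varepsilon\,\kappa_{M_0}=\Delta\log\Bigl(\varepsilon\sigma+\sqrt{\varepsilon^2\sigma^2+4|\phi|^2}\Bigr).
\]
The functions $\sigma$ and $|\phi|$ have subharmonic logarithms, and this property passes to sums and positive powers. Hence $\kappa_{M_0}\le0$, and (H) proves the claim.

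Choose continuous functions $\lambda_n\ge\varepsilon$ on $S$ which increase to $\lambda$ on $S-\pp'$. A smooth map $f$ homotopic to the identity has degree one, and its energy density with respect to $g$ is $J(f)+2|\dbar f|^2$. Therefore
\[
E(f,M_0)+E(f,\lambda_ng)\ge E(\id,M_0)+\int_S\lambda_n+2\varepsilon\int_S|\dbar f|^2 .
\]
A continuous $W^{1,2}$ map is a limit of smooth maps, both uniformly and in $W^{1,2}$, so this holds for our $f$ as well. The left side is then at most $E(w,G)$. As $n\to\infty$, the first two terms on the right add up in the limit to $\int e=E(u,G)$. This proves \eqref{stability}.

If $E(w,G)=E(u,G)$, then $\dbar f=0$. By Weyl's lemma $f$ is holomorphic, and it has degree one.
\end{proof}

\section{Openness via the energy inequality}\label{opensec}

For the rest of the paper $S$ has positive genus, and $\Gamma$ and $\Dd$ are as in Proposition \ref{exist}. In this section $G$ is a \emph{smooth} $\Gamma$-invariant metric. Put $G_t=(1-t)g+tG$ and
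\[
\Hh=\{t\in[0,1]:\Dd\text{ contains a solution for }G_t\}.
\]
The identity map shows that $0\in\Hh$.

\begin{proposition}\label{open}
$\Hh$ is open in $[0,1]$.
\end{proposition}

\begin{proof}
Let $u\in\Dd$ be a solution for $G_{t_0}$, and fix $0<\gamma<1$. For a small vector field $\xi$ of class $C^{2,\gamma}$, put $f_\xi(x)=\exp^g_x\xi(x)$ and
\[
T(\xi,t)=\dbar\,\Phi(u\circ f_\xi,G_t),
\]
where $\Phi(w,G_t)$ is the $(2,0)$ part of $w^*G_t$. Near $(0,t_0)$ this is a smooth map into the space of $C^{0,\gamma}$ tensors of type $dz^2\,d\bar z$. It is $\Gamma$-equivariant, and $T(0,t_0)=0$.

Let $L$ be its derivative in $\xi$ at $(0,t_0)$. Since $u$ is harmonic, \eqref{hopf} gives
\[
L\xi=\tfrac12\sigma\,G_{t_0}\bigl(\mathcal J(u_*\xi),u_*\partial_z\bigr)\,dz^2\,d\bar z,
\]
where $\mathcal J$ is the Jacobi operator of $u$. This operator is elliptic and self-adjoint. As $u$ is a diffeomorphism, $L$ differs from it by isomorphisms of real vector bundles. So $L$ is Fredholm of index zero.

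Suppose $L\xi=0$. Then the first and second variations of energy along $u\circ f_{s\xi}$ vanish at $s=0$, and \eqref{stability} gives
\[
o(s^2)=E(u\circ f_{s\xi},G_{t_0})-E(u,G_{t_0})\ge2\varepsilon s^2\int_S|\dbar\xi|^2+o(s^2).
\]
Thus $\xi$ is holomorphic. If the genus exceeds one, then $\xi=0$, so $L$ is onto. On a torus the kernel has real dimension at most two, so the range has codimension at most two. In a flat coordinate $T=\partial_{\bar z}\phi$ takes values in the complex functions of mean zero. These form a closed subspace of real codimension two, which must then be the range of $L$.

In both cases $T$ takes values in the range $V$ of $L$. Averaging over $\Gamma$ shows that $L$ maps the invariant vector fields onto the invariant part of $V$, and its kernel is finite dimensional. The implicit function theorem gives invariant fields $\xi_t$ with $T(\xi_t,t)=0$ for $t$ near $t_0$, and $\xi_t\to0$ as $t\to t_0$. For such $t$ the map $u\circ f_{\xi_t}$ is a diffeomorphism in $\Dd$ with holomorphic Hopf differential.
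\end{proof}

\section{Closedness: uniform quasiconformality}\label{closedsec}

\subsection{The bound on the dilatation}

\begin{lemma}\label{dilatation}
For each $\Lambda\ge1$ there is $k<1$, depending only on $\Lambda$ and $(S,g)$, with the following property. If $G$ is smooth, $u$ is a solution for $G$, and
\[
G\ge\Lambda^{-1}g,\qquad\kappa_G\ge-\Lambda,\qquad E(u,G)\le\Lambda,
\]
then $\ell\le k^2h$ on $S$.
\end{lemma}

\begin{proof}
Since $J>0$, the functions $b=\ell/h$ and $v=1-b$ are smooth, and $0<v\le1$. We need a uniform positive lower bound for $v$. Where $b>0$, \eqref{bochner} and the inequality $\ell\le\sqrt{h\ell}=|\Phi|$ give
\[
\Delta b\ge b\,\Delta\log b=4\kappa_G(u)\,bJ=4\kappa_G(u)\,\ell v\ge-4\Lambda|\Phi|v .
\]
At a zero of $b$ we have $\Delta b\ge0$. This proves \eqref{key} on all of $S$.

Now $\int|\Phi|\le\Lambda/2$, and holomorphic quadratic differentials on $S$ form a finite dimensional space. So $(A-\Delta)v\ge0$ for some $A>0$ depending only on $\Lambda$ and $(S,g)$. The Green function of $A-\Delta$ on the closed surface $S$ is bounded below by a constant $c_0>0$. Hence
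\[
\min v\ge c_0\int_S(A-\Delta)v=c_0A\int_Sv .
\]

It remains to bound $\int v$ from below. Suppose that $\int v_n\to0$ along a sequence $(u_n,G_n)$ satisfying the hypotheses. Then $\Phi_n\neq0$ for large $n$, because $\Phi_n=0$ forces $v_n\equiv1$. After passing to a subsequence, $\Phi_n/\|\Phi_n\|_{L^1}$ converges to a non-zero holomorphic differential. Away from the zeros of $\Phi_n$, let $P_n$ be the orthogonal projection of $TS$ onto the line on which $\Phi_n$ is negative. Then $P_n$ converges almost everywhere to a field $P$ of projections of rank one. By \eqref{pullback}, $du_n$ stretches this line by the factor $\sqrt{h_n}-\sqrt{\ell_n}\le\sqrt{h_n}\,v_n$. By Cauchy--Schwarz,
\begin{equation}\label{collapse}
\int_S|du_n\circ P_n|_{G_n}\le\Bigl(\Lambda\int_Sv_n\Bigr)^{1/2}\longrightarrow0 .
\end{equation}

Since the genus is positive, there are smooth closed real $1$-forms $\omega_1,\omega_2$ with $\int\omega_1\wedge\omega_2=1$. As $G_n\ge\Lambda^{-1}g$, the forms $u_n^*\omega_i$ are bounded in $L^2$, and we may assume that they converge weakly to forms $\eta_i$. Then $(u_n^*\omega_i)\circ P_n$ converges weakly to $\eta_i\circ P$, and by \eqref{collapse} it tends to zero in $L^1$. So $\eta_1$ and $\eta_2$ vanish on a common line at almost every point, and $\eta_1\wedge\eta_2=0$.

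On the other hand $u_n^*\omega_i-\omega_i$ is exact, because $u_n$ is homotopic to the identity. By the Poincar\'e inequality, $\eta_i=\omega_i+df_i$ for some functions $f_i\in W^{1,2}$. Stokes' theorem gives $\int\eta_1\wedge\eta_2=\int\omega_1\wedge\omega_2=1$, a contradiction.
\end{proof}

\subsection{Limits of solutions}

\begin{proposition}\label{limit}
Let $G$ be a conic metric, possibly with $\pp=\varnothing$. Let $G_n$ be smooth metrics converging to $G$ in $C^2_{loc}(S-\pp)$. Assume that for some $\Lambda\ge1$ and all $n$,
\begin{equation}\label{bounds}
\begin{gathered}
G_n\ge\Lambda^{-1}g,\qquad\kappa_{G_n}\ge-\Lambda,\qquad E(\id,G_n)\le\Lambda,\\
\id:(S,G_n)\to(S,g)\text{ is $\Lambda$-quasiconformal.}
\end{gathered}
\end{equation}
If $\Dd$ contains a solution $u_n$ for each $G_n$, then it contains a solution for $G$.
\end{proposition}

\begin{proof}
By Proposition \ref{ineq}, $E(u_n,G_n)\le\Lambda$. By Lemma \ref{dilatation} and the last condition in \eqref{bounds}, the $u_n$ are uniformly quasiconformal self-maps of $(S,g)$. By (Q) we may assume that they converge uniformly to a homeomorphism $u$. It lies in $\Zz$, and hence in the closed subgroup $\Dd$. Since $\int|\Phi_n|\le\Lambda/2$, we may also assume that $\Phi_n$ converges to a holomorphic differential $\Phi$ on $S$.

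The convergence is $C^2_{loc}$ on $S-u^{-1}(\pp)$ by the usual interior estimate, which we recall. Let $u(x)\notin\pp$. The Christoffel symbols of $G_n$ are bounded in $C^1$ in a chart about $u(x)$. So there is $a>0$ with the following property: for each $\delta>0$, on a small enough coordinate disc $\{|z|\le r\}$ about $x$ and for large $n$,
\[
|\Delta_0u_n|\le a|\nabla u_n|^2,\qquad\operatorname{osc}u_n\le\delta,
\]
where $\Delta_0$ and $\nabla$ are Euclidean. Let $N$ be the maximum of $(r-|z|)|\nabla u_n|$, attained at $z_0$, and put $d=r-|z_0|$. For $0<\theta\le1/2$ we have $|\nabla u_n|\le2N/d$ on the disc of radius $\theta d$ about $z_0$. The gradient estimate for Poisson's equation on this disc \cite[Theorem 3.9]{gt} gives
\[
N\le C\bigl(\delta/\theta+4a\theta N^2\bigr)
\]
with $C$ absolute. If $N>2\sqrt\delta$, the choice $\theta=\sqrt\delta/N$ yields $1\le C(1+4a)\sqrt\delta$, which is false for small $\delta$. So $\nabla u_n$ is bounded near $x$. The $L^p$ and Schauder estimates then bound $u_n$ in $C^{2,\gamma}$ near $x$, and the claim follows.

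Thus, away from $u^{-1}(\pp)$, the map $u$ is $C^2$, has Hopf differential $\Phi$, and satisfies $\ell\le k^2h$. Its energy is finite by Fatou's lemma. It remains to prove $u^*G\ge cg$, which also shows that $du$ is invertible there. By \eqref{pullback},
\[
u^*G\ge(1-k)^2h\,g .
\]
If the genus exceeds one, then at a minimum of $h_n$ formula \eqref{bochner} gives $0\le2\Lambda h_n-2$. So $h\ge\Lambda^{-1}$. On a torus $h\ge|\Phi|$ and $|\Phi|$ is constant, which suffices unless $\Phi=0$. In that case $\ell=0$, so the homeomorphism $u$ is holomorphic off a finite set, and hence is a biholomorphism between the two complex structures. It is then a diffeomorphism of $S$, and $u^*G\ge\Lambda^{-1}u^*g\ge cg$.
\end{proof}

The metrics $G_t$, $0\le t\le1$, of \S\ref{opensec} satisfy \eqref{bounds} with a single $\Lambda$. So $\Hh$ is closed. By Proposition \ref{open}, $\Hh=[0,1]$. This proves Proposition \ref{exist} for smooth metrics.

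\section{Rounding off the cone points}\label{roundsec}

By the smooth case and Proposition \ref{limit}, the next lemma completes the proof of Proposition \ref{exist}, and with it the proof of Theorem \ref{main}.

\begin{lemma}
Let $G$ be as in Proposition \ref{exist}. Then there are smooth $\Gamma$-invariant metrics $G_n$ which satisfy \eqref{bounds} and converge to $G$ in $C^2_{loc}(S-\pp)$.
\end{lemma}

\begin{proof}
We truncate the conformal factor. Write $G=e^{2\psi}g_1$, where $g_1$ is smooth and $\Gamma$-invariant, with Laplacian $\Delta_1$. Because the angles are at most $2\pi$, the function $\psi$ is bounded below. The curvature of a metric $e^{2\varphi}g_1$ is $e^{-2\varphi}(\kappa_{g_1}-\Delta_1\varphi)$. So, for functions $\varphi$ with a fixed lower bound, a lower bound for the curvature is equivalent to an inequality
\begin{equation}\label{curv}
\Delta_1\varphi\le Ce^{2\varphi},\qquad C>0.
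\end{equation}
In particular $\psi$ satisfies \eqref{curv} on $S-\pp$.

Choose a $\Gamma$-invariant smooth function $s\ge0$ on $S-\pp$ which near each point of $\pp$ equals $-\log|z|$ plus a smooth function, with $z$ as in \eqref{cone}. Then $\Delta_1s$ is bounded on $S-\pp$. So the functions $\psi_n=\psi+s/n$ satisfy \eqref{curv} there with $C$ independent of $n$. They tend to $+\infty$ at every point of $\pp$, including those of angle $2\pi$.

Let $\beta:\mathbb R\to\mathbb R$ be smooth, concave and non-decreasing, with $\beta(x)=x$ for $x\le0$ and $\beta$ constant for $x\ge1$. Put
\[
\varphi_n=n+\beta(\psi_n-n).
\]
This function is constant near $\pp$, so it is $C^2$ on $S$. It satisfies $\min(\psi_n,n)\le\varphi_n\le\psi_n$, and $\varphi_n\to\psi$ in $C^2_{loc}(S-\pp)$. We have $0\le\beta'\le1$, and $\psi_n\le\varphi_n+1$ wherever $\beta'(\psi_n-n)\ne0$. By concavity,
\[
\Delta_1\varphi_n\le\beta'(\psi_n-n)\,\Delta_1\psi_n\le Ce^{2\varphi_n+2}.
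\]
Hence the metrics $G_n=e^{2\varphi_n}g_1$ satisfy the first two conditions of \eqref{bounds} uniformly in $n$. They satisfy the last because they are conformal to $g_1$. For the third, fix $n_0$ with $1/n_0<\alpha_j$ for all $j$. For $n\ge n_0$ we have $e^{2\varphi_n}\le e^{2\psi+2s/n_0}$, which is integrable, so $E(\id,G_n)$ is bounded.

Finally, replace $\varphi_n$ by a smooth $\Gamma$-invariant function within $1/n$ of it in $C^2(S)$. All these properties persist, with a larger $\Lambda$.
\end{proof}

\end{document}
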